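\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MC}{\textsf{MonotoneContraction}}
\newcommand{\HD}{\textsf{HiddenDemands}}
\newcommand{\Search}{\textsf{Search}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\polylog}{polylog}

\title{Monotone Contractions with Almost Linearly Many Queries\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how few queries are needed to find an $\eps$-approximate fixed point of a monotone contraction $g:[0,1]^d\to[0,1]^d$ when running time is limited. Let $L=\lceil\log_2(1/\eps)\rceil$. It is known that $O(dL)$ queries suffice if exponential time is allowed, while the published polynomial-time algorithms have query bounds of high degree in $d$. For every fixed $\delta\in(0,1]$ we give a deterministic algorithm that makes $d^{2-\delta}L\cdot\polylog(dL)$ queries and runs in time $(dL)^{O(d^\delta\log^2 d)}$. So when $L$ is polynomial in $d$, subexponential time is enough to come within a factor $d^\eta$ of $dL$ queries, for any $\eta>0$.

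The result holds for every map that is non-expansive in the $\ell_\infty$-norm, and it applies to Shapley stochastic games. We do not obtain these query bounds in polynomial time.
\end{abstract}

\section{Introduction}

A \emph{monotone contraction} is a function $g:[0,1]^d\to[0,1]^d$ that preserves the coordinatewise order and satisfies $\|g(x)-g(y)\|_\infty\le\lambda\|x-y\|_\infty$ for some $\lambda<1$. Its fixed point is unique but may be irrational, so the computational task is to find a point $x$ with $\|g(x)-x\|_\infty\le\eps$. Throughout the paper $d\ge2$ and $L=\lceil\log_2(1/\eps)\rceil\ge1$.

The problem was introduced by Batziou, Fearnley, Gordon, Mehta, and Savani~\cite{BFG}. They placed it in UEOPL, solved it with $O(L)$ queries in dimension three, and derived an algorithm for dimension $d$ that makes $O((cL)^{\lceil d/3\rceil})$ queries, for a constant $c$, with polynomial time between queries.

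\paragraph{\bf Shapley games.}
The main application is to Shapley's stochastic games~\cite{Sha}. After rescaling, the value vector of a game with $d$ states is the fixed point of a monotone contraction~\cite{EPRY}. One query to this function requires a matrix game to be solved at every state.

\paragraph{\bf Monotone functions.}
Monotonicity alone cannot give a polynomial bound. Chen, Gao, Li, Rubinstein, and Yannakakis~\cite{CGLRY} proved a superpolynomial query lower bound for Tarski fixed points. The strongest results for monotone contractions now come from the contraction property.

\paragraph{\bf Contracting functions.}
One line of work minimises queries. Chen, Li, and Yannakakis~\cite{CLY} showed that $O(dL)$ queries suffice for any $\ell_\infty$-contraction, but their algorithm needs exponential time to choose its queries. Feodorov and Haslebacher~\cite{FH} gave a query-efficient version that runs in time $L^{O(d\log d)}$. For non-expansive maps and $\eps\le d^{-1-\Omega(1)}$, at least $\Omega(dL/\log d)$ queries are necessary~\cite{LB}.

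A second line minimises time. Feodorov and Haslebacher~\cite{FH} obtained $L^{O(\sqrt d\log d)}$ time and queries, and Soleymani and Farina~\cite{SF} obtained $L^{O(\log^2d)}$. A polynomial-time algorithm follows from the recursive price search of OpenAI~\cite{OAI}, as explained by Fearnley~\cite{Fea} and by Lu, Xiao, and Fang~\cite{LXF}. It makes $O(d^{60}\log(d/\eps))$ queries. Comin~\cite{Com} lowered the exponent to $38.5$, and he reports an algorithm of Hajiaghayi and Mittal whose query bound has the form $O(L(d+L)^{34.29})$. To our knowledge, no algorithm with subexponential running time was known to have a query bound that is subquadratic in $d$ and nearly linear in $L$.

\paragraph{\bf Our contribution.}
We prove the following trade-off between queries and time.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1]$. There is a deterministic algorithm that finds an $\eps$-approximate fixed point of any $\ell_\infty$-non-expansive $g:[0,1]^d\to[0,1]^d$, and so of any monotone contraction, using
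\[
O\big(d^{2-\delta}\cdot L\cdot\log^{6\lceil1/\delta\rceil+6}(dL)\big)
\]
queries. Apart from the evaluations of $g$, it runs in time $(dL)^{O(d^\delta\log^2d)}$.
\end{theorem}

When $L$ is polynomial in $d$, this has the following consequences, where $\tilde O$ hides powers of $\log d$.
\begin{enumerate}
\item For every $\eta\in(0,1)$, time $2^{\tilde O(d^{1-\eta})}$ suffices for $\tilde O(d^{1+\eta}L)$ queries. For non-expansive maps this is within a factor $\tilde O(d^\eta)$ of the lower bound above.
\item Time $2^{\tilde O(\sqrt d)}$ suffices for $\tilde O(d^{3/2}L)$ queries.
\item For arbitrarily small $\delta>0$, time $2^{\tilde O(d^\delta)}$ suffices for a subquadratic number of queries.
\end{enumerate}
The result one would most like is $O(dL)$ queries in polynomial time, and we fall short of it. Our running time is polynomial only for fixed $d$, so the theorem improves the queries made by the fast algorithms and the time taken by the query-efficient ones, but not the best known running time.

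\paragraph{\bf Techniques.}
Our starting point is the price search of~\cite{OAI}, as presented in~\cite{Fea,LXF}. From it we take the market of bettors, the feedback obtained from a recursive call, the thresholds, the use of medians, and the practice of lending wealth to a recursive call. Balanced queries go back to~\cite{CLY}, and recursion was used to improve feedback in~\cite{SF}.

We add two ideas. The first splits each bettor into a large part that is shared by the entire recursion and a small part that belongs to a single call. This reduces the number of queries to about $d^2/M$, where $M$ is the size of the large part. The second describes a bettor by reference to earlier points, and charges any new precision to a global potential. This keeps the dependence on $L$ nearly linear. The potential uses the ball-growing argument that is familiar from sparse spanners~\cite{Awe}.

\section{MonotoneContraction and HiddenDemands: Problem Definitions}

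We work with the promise version of the problem from~\cite{BFG}.

\begin{definition}[\MC]
Given $\eps\in(0,1)$ and query access to a monotone contraction $g:[0,1]^d\to[0,1]^d$, find $x$ with $\|g(x)-x\|_\infty\le\eps$.
\end{definition}

As in~\cite{BFG}, the function $g$ maps rational points to rational points of polynomial length.

Our algorithm solves a variant of the extremal-price problem of~\cite{OAI,LXF}. A \emph{slot} is a pair $u=(i,\sigma)$ with $i\in\{1,\dots,d\}$ and $\sigma\in\{-1,1\}$. We write $U$ for the set of slots and $n=2d$ for its size. For a vector $x\in\mathbb R^d$ we put $x_u=\sigma x_i$.

\begin{definition}[\HD]
Let $R=2^{\Lambda-2}$ for an integer $\Lambda\ge2$, and let $Q=[-R,R]^d$. Each slot $u$ has an unknown integer \emph{demand} $a_u\in[-R,R]$. Its \emph{surplus} at $x\in Q$ is $s_u(x)=a_u-x_u$. A query at $x\in Q$ returns a vector $o(x)\in\{-1,1\}^d$ and says whether $x$ is \emph{accepted}. We are promised the following.
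\begin{enumerate}
\item[(H1)] If $s_u(x)=\max_v s_v(x)\ge0$, then $o(x)_u=1$.
\item[(H2)] If $x_u=-R$, then $o(x)_u=1$.
\item[(H3)] If $s_u(x)\le0$ for every $u$, then $x$ is accepted.
\end{enumerate}
The task is to find an accepted point.
\end{definition}

\section{Technical Overview}

\paragraph{\bf Markets.}
A bettor guesses the demands of some slots. At a proposed point $x$ it bets that the feedback will be positive on whichever of its slots has the largest surplus. The algorithm chooses $x$ so that the total wealth cannot increase. A bettor that knew every demand would keep winning, by (H1), but there are too many possible bettors of this kind.

A bettor that knows only a random sample of the slots needs more reliable feedback, covering enough of the largest surpluses to include one of its own. Suppose that every surplus at some point $y$ is at most $t$. Then moving from $x$ towards $y$ is correct for all slots whose surplus at $x$ exceeds $t$. We call these slots \emph{exposed}, and we ask a recursive call to find $y$. That call proposes points of its own, which expose other slots. If every slot is exposed by fewer than half of the points on the recursion stack, then the median of those points serves as $y$, and the recursion ends.

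\paragraph{\bf Seniors and juniors.}
A uniform sample of about $M$ slots allows us to expose only $n/M$ slots at a time. Each time a slot is exposed, we sample it $F$ times more densely. This needs only about $F$ further samples at each level. If $MF^{B-1}>n$, then no slot can be exposed $B$ times, so recursion depth $2B-1$ is enough.

A call that had to learn the uniform sample from scratch would need about $M$ rounds. We avoid this by keeping the sample in a \emph{senior} bettor, whose wealth persists across calls. A call extends each senior to a \emph{junior} by adding about $F$ slots, and it runs for about $F$ rounds. If this is not enough, then the correct senior has gained wealth. The gain is passed up the recursion without dilution, because every call uses the same correct senior. So the factor $M$ is paid once, and the number of queries is about $MF^{2B-2}\approx n^2/M$.

\paragraph{\bf Paying for precision once.}
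A demand has $\Lambda$ bits, and learning these bits in every call would cost a factor $\Lambda^{2B-1}$. But a bettor only needs to order its surpluses correctly. High precision matters only for slots whose surpluses are nearly tied. If such a tie has occurred before, then pointing to the earlier proposals is a short way to supply that precision. If it has not, then a potential increases. The potential is a sum over slots, rather than over pairs of slots, and this lets us afford the calls in which it increases.

\section{Reducing MonotoneContraction to HiddenDemands}

The following reduction is essentially the one in~\cite{Fea,LXF}.

\begin{lemma}\label{lem:reduce}
Finding an $\eps$-approximate fixed point of a non-expansive $g:[0,1]^d\to[0,1]^d$ reduces to \HD{} with $\Lambda=2L+7$. Each query needs one evaluation of $g$.
\end{lemma}

\begin{proof}
We may assume that $\eps=2^{-L}$. Put $K=2/\eps$, $S=16/\eps^2$, and $R=2S$. Let $h$ be the fixed point of the contraction $(1-1/K)g$, and set $a_u=\lfloor Sh_u\rfloor-K$. For $x\in Q$, let $\bar x$ be the result of clipping $x/S$ to $[0,1]^d$, and let $z=S(1-1/K)g(\bar x)$. We set $o(x)_i=1$ if $z_i\ge x_i$, and $o(x)_i=-1$ otherwise. We accept $x$ if $\|g(\bar x)-\bar x\|_\infty\le\eps$.

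Property (H2) holds because $z\in[0,S]^d$. For the other two, write $e_u=Sh_u-x_u$, so that
\[
e_u-K-1<s_u(x)\le e_u-K .
\]
If $u$ has the largest surplus and this is non-negative, then $e_u\ge K$ and $\|Sh-x\|_\infty<e_u+1$. Hence
\[
\|z-Sh\|_\infty\le(1-1/K)(e_u+1)<e_u .
\]
So $z_u>x_u$, which proves (H1).

If no surplus is positive, then $\|\bar x-h\|_\infty<(K+1)/S\le\eps/4$. Since $\|g(h)-h\|_\infty\le\eps/2$, we get $\|g(\bar x)-\bar x\|_\infty\le\eps$. This proves (H3).
\end{proof}

\section{Ties and Sketches}

In this section we show how to describe the demands of a few slots concisely. We add a dummy $\bot$ with $a_\bot=0$ and $x_\bot=0$ for all $x$, so that $s_\bot(x)=0$. The elements of $U\cup\{\bot\}$ are called \emph{nodes}. Logarithms are to base two, and we fix
\[
\kappa=\lceil2\log(n+1)\rceil,\qquad H=32\kappa^2 .
\]

\subsection{Tie Graphs}

\begin{definition}
A \emph{dictionary} is a finite set $\X\subseteq Q$ that contains the origin. For $\ell\in\{0,\dots,\Lambda\}$, the \emph{tie graph} $G_\ell(\X)$ joins two distinct nodes $u$ and $v$ if $|s_u(x)-s_v(x')|\le2^\ell$ for some $x,x'\in\X$.
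\end{definition}

These graphs are used only in the analysis. They gain edges when $\ell$ or $\X$ grows, and $G_\Lambda(\X)$ is complete. Let $\Ball_\ell(u,h)$ be the set of nodes within distance $h$ of $u$ in $G_\ell(\X)$. We define
\[
\varphi_\ell(u)=\sum_{h=0}^{H}\log|\Ball_\ell(u,h)|,\qquad
\varphi(u)=\sum_{\ell=0}^{\Lambda}\varphi_\ell(u),\qquad
\Phi=n\,\varphi(\bot)+\sum_{u\in U}\varphi(u).
\]
None of these decreases when the dictionary grows, and
\begin{equation}\label{eq:phimax}
0\le\Phi\le2n(\Lambda+1)(H+1)\kappa .
\end{equation}

The next lemma states that when two distant nodes become close, one of them gains potential.

\begin{lemma}\label{lem:grow}
Let $\X\subseteq\X'$ be dictionaries, and let $1\le q\le8\kappa$ be an integer. Suppose that $u$ and $v$ have distance more than $4\kappa q$ in $G_\ell(\X)$, and distance at most $2q$ in $G_\ell(\X')$. Then passing from $\X$ to $\X'$ increases $\varphi_\ell(u)$ or $\varphi_\ell(v)$ by at least $1/2$.
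\end{lemma}

\begin{proof}
Take all balls in $G_\ell(\X)$, and put $p(h)=|\Ball_\ell(u,h)|\cdot|\Ball_\ell(v,h)|$. We have $p(0)=1$ and $p(h)\le2^\kappa$. So some $h\in\{0,2q,\dots,2q(\kappa-1)\}$ satisfies $p(h+2q)\le2p(h)$. By symmetry we may assume that $|\Ball_\ell(u,h)|\le|\Ball_\ell(v,h)|$. Then
\[
|\Ball_\ell(u,h+2q)|\le2|\Ball_\ell(u,h)|\le2|\Ball_\ell(v,h)| .
\]
The sets $\Ball_\ell(u,h+2q)$ and $\Ball_\ell(v,h)$ are disjoint, because $2h+2q\le4\kappa q$. In $G_\ell(\X')$ both lie within distance $h+2q\le H$ of $u$. So one term of $\varphi_\ell(u)$ increases by at least $\log(3/2)>1/2$.
\end{proof}

\subsection{Sketches}

\begin{definition}
A \emph{sketch} is a connected multigraph on a set of nodes that includes $\bot$. Each edge $uv$ carries a \emph{level} $\ell\in\{0,\dots,\Lambda\}$ and an integer $z$, which is a guess for $a_u-a_v$.
\begin{itemize}
\item An edge is \emph{sound} if $|z-(a_u-a_v)|<2^\ell/(2n)$. A sketch is sound if all of its edges are.
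\item Two nodes are \emph{$\ell$-linked} if they are joined by a path of edges of level at most $\ell$.
\item A sketch \emph{knows radius $q$ in $\X$} if, for every $\ell$, any two of its nodes at distance at most $q$ in $G_\ell(\X)$ are $\ell$-linked.
\end{itemize}
\end{definition}

A sketch gives an integer \emph{estimate} $\hat a_u$ for each of its nodes. We take a minimum spanning tree with respect to the levels, breaking ties in a fixed way. We then set $\hat a_\bot=0$, and require $\hat a_u-\hat a_v=z$ on each edge of the tree. We write $\hat s_u(x)=\hat a_u-x_u$.

\begin{lemma}\label{lem:faithful}
If $u$ and $v$ are $\ell$-linked in a sound sketch, then $\hat a_u-\hat a_v$ differs from $a_u-a_v$ by less than $2^{\ell-1}$. If the sketch also knows radius $1$ in $\X$, then for all of its nodes $u,v$ and all $x,x'\in\X$,
\[
s_u(x)>s_v(x')\quad\text{implies}\quad\hat s_u(x)>\hat s_v(x') .
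\]
\end{lemma}

\begin{proof}
The path between $\ell$-linked nodes in a minimum spanning tree uses only levels at most $\ell$, and it has at most $n$ edges. This proves the first claim.

For the second, let $\gamma=s_u(x)-s_v(x')$, so that $0<\gamma\le4R=2^\Lambda$. Let $\ell\ge0$ be least with $\gamma\le2^\ell$. Then $u$ and $v$ are $\ell$-linked. If $\ell\ge1$, then the error is less than $2^{\ell-1}<\gamma$. If $\ell=0$, then the error is an integer of absolute value less than $1/2$, so it is zero.
\end{proof}

\paragraph{\bf Edits.}
An \emph{edit over $\X$} specifies distinct nodes $u$ and $v$, a level $\ell$, an integer $y$ with $|y|\le9nH$, and a \emph{base}. The base is one of the following.
\begin{itemize}
\item The current value of $\hat a_u-\hat a_v$.
\item The floor of a sum of at most $2H$ numbers of the form $x_w$, where $x\in\X$ and $w$ is a node.
\end{itemize}
The edit adds an edge $uv$ with level $\ell$ and guess
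\[
\text{base}+y\cdot\max\{1,\lfloor2^\ell/(2n)\rfloor\},
\]
and it adds $v$ to the sketch if necessary. It does nothing if $u$ is not in the sketch, or if the base is undefined. A \emph{script of length $m$} is a sequence of at most $m$ edits.

The multiplier of $y$ is at least $2^\ell/(4n)$. So if the base is within $(H+1)2^\ell$ of $a_u-a_v$, then some permitted $y$ makes the edge sound. When the multiplier is $1$, this is because the guess can be made exact. Thus one edit can add a sound edge $uv$ of level $\ell$ in each of the following cases.
\begin{enumerate}
\item[(E1)] The nodes have distance at most $H$ in $G_\ell(\X)$. Each edge $ww'$ of the path has witnesses $x,x'\in\X$ such that $x_w-x'_{w'}$ is within $2^\ell$ of $a_w-a_{w'}$. We sum these quantities, noting that $-x'_{w'}$ is the value of $x'$ at the opposite slot.
\item[(E2)] The sketch is sound and the nodes are $(\ell+1)$-linked. Here we use the current estimates and Lemma~\ref{lem:faithful}.
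\end{enumerate}

The main result of this section is that a short script can prepare a sketch for a larger dictionary, unless the potential increases. The script refers only to the smaller dictionary.

\begin{lemma}\label{lem:edit}
Let $\X\subseteq\X'$ be dictionaries, let $\varphi$ and $\varphi'$ be their potentials, and let $1\le q\le8\kappa$ be an integer. Suppose that a sound sketch on a node set $A$ knows radius $8\kappa q$ in $\X$. For every node set $A'\supseteq A$, there is a script over $\X$ of length
\[
2|A'\setminus A|+4\sum_{u\in A'}\big(\varphi'(u)-\varphi(u)\big)
\]
that turns it into a sound sketch on $A'$ that knows radius $q$ in $\X'$.
\end{lemma}

\begin{proof}
The script has two phases.

\emph{Phase 1.} Define the \emph{old level} of a pair of nodes to be the least $\ell$ for which their distance in $G_\ell(\X)$ is at most $4\kappa q$. Since $4\kappa q\le H$, case (E1) allows us to add a sound edge at the old level. We join each node of $A'\setminus A$ to a node of $A$ for which the old level is least. We then add a minimum spanning tree of $A'\setminus A$ with respect to the old levels. This takes at most $2|A'\setminus A|$ edits.

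We claim that every pair in $A'$ with old level at most $\ell$ is now $\ell$-linked. This is clear for a pair inside $A$ or inside $A'\setminus A$. Otherwise let the pair be $v\notin A$ and $u\in A$. We joined $v$ to some $u'\in A$ at level at most $\ell$. The distance between $u$ and $u'$ in $G_\ell(\X)$ is at most $8\kappa q$, so they are $\ell$-linked, and the claim follows.

\emph{Phase 2.} We take $\ell=\Lambda-1,\dots,0$ in turn. While two nodes of $A'$ have distance at most $q$ in $G_\ell(\X')$ but are not $\ell$-linked, we join them by a sound edge of level $\ell$. Case (E2) applies, because the previous step made them $(\ell+1)$-linked. For $\ell=\Lambda-1$ this holds because the sketch is connected. The final sketch knows radius $q$ in $\X'$.

It remains to count the edges added in step $\ell$. They form a forest on the classes of nodes that were $\ell$-linked before the step. So if two nodes are joined by a path of one or two of these edges, then they lay in different classes. By Phase 1 their distance in $G_\ell(\X)$ exceeds $4\kappa q$, while their distance in $G_\ell(\X')$ is at most $2q$. Lemma~\ref{lem:grow} shows that one of the two has \emph{grown}, meaning that its $\varphi_\ell$ has increased by at least $1/2$.

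Hence every new edge has a grown endpoint, and each grown node has at most one new edge to a node that has not grown. The new edges between grown nodes form a forest. So the number of new edges is at most twice the number of grown nodes, which is at most $4\sum_{u\in A'}(\varphi'_\ell(u)-\varphi_\ell(u))$. Summing over $\ell$ completes the proof.
\end{proof}

\section{An Algorithm for HiddenDemands}

\subsection{Parameters and Bettors}

From now on, implicit constants may depend on $\delta$. We set
\[
M=\lceil n^\delta\rceil,\qquad B=\lceil1/\delta\rceil+1,\qquad D=2B-1,\qquad F=\big\lfloor(n/M)^{1/(B-1)}\big\rfloor+1 .
\]
These choices give
\begin{equation}\label{eq:MF}
2\le F\le M\le n,\qquad n<MF^{B-1}\le2^{B-1}n .
\end{equation}
The sample sizes are given by
\[
C=16D,\qquad k=CM,\qquad m=CDF .
\]

The algorithm keeps a dictionary that consists of the origin and all points proposed so far. We will check that it never has more than $N=(n\Lambda)^c$ points, for a large enough constant $c$. We choose an integer $\beta=O(\kappa^2\log(n\Lambda))$ such that there are fewer than $2^\beta$ edits over any such dictionary, and such that $(n+1)(D+1)\le2^\beta$. Finally we set
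\[
r=1000m\beta+1,\qquad E=\lceil k/m\rceil .
\]

\paragraph{\bf Seniors.}
The algorithm runs in \emph{epochs}. The \emph{seniors} of an epoch are all scripts of length $6k$ over the dictionary at the start of that epoch. Each is applied to the sketch that contains only $\bot$. There are at most $2^{6k\beta}$ seniors.

\paragraph{\bf Juniors.}
A recursive call at depth $j$ has a \emph{history} $x^1,\dots,x^j$, which lists the current proposals of its ancestors. An \emph{extension} for the call consists of a script of length $8m$ over the dictionary at the start of the call, a node $p$, and a point $x'\in\{0,x^1,\dots,x^j\}$. The set $\Pi$ of extensions has size at most $2^{9m\beta}$.

A \emph{junior} is a pair $(e,\pi)$ of a senior and an extension. Its sketch is obtained by running the two scripts in order. At a point $x$ it has the following \emph{options}.
\begin{itemize}
\item Each slot $u$ of the sketch is an option with value $\hat s_u(x)$.
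\item There is an outside option with value $\hat s_p(x')$, or with value $0$ if $p$ is not in the sketch.
\end{itemize}
Let $V_{e,\pi}(x)$ be the largest value of an option. Given a feedback vector $v\in\{-1,1\}^d$, the option $u$ pays $v_u$ and the outside option pays $0$. The payoff $\pay_{e,\pi}(x,v)$ is the least amount paid by an option of largest value.

\subsection{The Main Algorithm}

The procedure $\Search(x^1,\dots,x^j;w)$ takes a history and a positive weight $w(e)$ for every senior. It returns a point of $Q$ and a positive multiplier $\mu(e)$ for every senior. All medians are coordinatewise, and are taken over an odd number of points.

\begin{enumerate}
\item If $j=D$, then return the median of the history, with $\mu(e)=1$ for all $e$.
\item Otherwise set $\rho(e,\pi)=1$ for every junior. We write $\bar\rho(e)$ for the average of $\rho(e,\pi)$ over $\pi\in\Pi$.
\item Carry out $r$ \emph{rounds}, each of which has the following steps.
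\begin{enumerate}
\item Propose a point $x\in Q$ that minimises $\sum_{e,\pi}w(e)\rho(e,\pi)V_{e,\pi}(x)$, and add it to the dictionary.
\item Call $\Search(x^1,\dots,x^j,x;w\bar\rho)$, and let $(y,\mu')$ be the result.
\item Query $y$. Let $v_i$ be the sign of $y_i-x_i$ if $y_i\ne x_i$, and let $v_i=o(y)_i$ otherwise.
\item Multiply each $\rho(e,\pi)$ by
\begin{equation}\label{eq:update}
\frac{19}{20}\Big(1+\frac12\pay_{e,\pi}(x,v)\Big)+\frac1{20}\mu'(e).
\end{equation}
\end{enumerate}
\item Return the median of the $r$ points $y$, with $\mu=\bar\rho$.
\end{enumerate}

An epoch begins by giving its seniors equal weights $w$ that sum to $1$. It then repeats the following $E$ times: make a \emph{root call} to $\Search$ with empty history, query the returned point, and replace each $w(e)$ by $w(e)(1+\mu(e))/2$. The algorithm runs one epoch after another, and it stops as soon as any query is accepted.

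The following lemma shows that wealth is never created.

\begin{lemma}\label{lem:wealth}
Every call satisfies $\sum_ew(e)\mu(e)\le\sum_ew(e)$. Hence the weights in an epoch always sum to at most $1$.
\end{lemma}

\begin{proof}
We use induction from depth $D$, where the claim is trivial. Consider a round of a call at smaller depth. If $x_u=-R$, then $v_u=1$, either because $y_u>x_u$ or by (H2). So $x+\theta v\in Q$ for small $\theta>0$. For such $\theta$ we have
\[
V_{e,\pi}(x+\theta v)=V_{e,\pi}(x)-\theta\pay_{e,\pi}(x,v).
\]
Since $x$ is a minimiser, $\sum_{e,\pi}w(e)\rho(e,\pi)\pay_{e,\pi}(x,v)\le0$. The inductive hypothesis gives $\sum_ew(e)\bar\rho(e)\mu'(e)\le\sum_ew(e)\bar\rho(e)$. So the update~\eqref{eq:update} does not increase $\sum_ew(e)\bar\rho(e)$.
\end{proof}

\section{Correctness of the Algorithm}

Throughout this section we fix an epoch in which no query is accepted. Let $\Delta$ be the increase in $\Phi$ during this epoch. Our goal is to prove that $\Delta\ge n/64$. The run of the algorithm is fixed, and the random choices made below belong only to the analysis.

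\subsection{Exposure and Thresholds}

We give each call $c$ a \emph{density} $\omega_c(u)$ for every slot. At a root call every slot has density $M/n$.

Consider a round of $c$ with proposal $x$. We order the slots by non-increasing surplus at $x$, breaking ties in a fixed way. We then lay them out in this order as consecutive intervals of lengths $\omega_c(u)$, starting from $0$. The total length is at least $M\ge2$.
\begin{itemize}
\item A slot is \emph{exposed} in this round if its interval ends at or before $1$.
\item The \emph{head} of the round is the set of slots whose intervals begin before $1/2$. It has total density at least $1/2$.
\end{itemize}
The densities of the child call are obtained by multiplying the density of each exposed slot by $F$. The exposed slots have total density at most $1$. So a call at depth $j$ satisfies
\begin{equation}\label{eq:density}
\frac Mn\le\omega_c(u)\le\frac MnF^j,\qquad\sum_{u\in U}\Big(\omega_c(u)-\frac Mn\Big)\le DF .
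\end{equation}

For each round we independently draw a uniform point of $(1/2,1)$. The slot $p$ whose interval contains this point is the \emph{pivot} of the round. A slot $u$ is the pivot with probability at most $2\omega_c(u)$. Every slot $u$ of the head has $s_u(x)\ge s_p(x)$, and every slot with $s_u(x)>s_p(x)$ is exposed.

A root call has \emph{threshold} $0$. If a call has threshold $t$, then its child in a round with proposal $x$ and pivot $p$ has threshold $t'=\max\{t,s_p(x)\}$. The round is \emph{heavy} if $t'>t$, and \emph{light} otherwise. A call \emph{succeeds} if every surplus at the point that it returns is at most its threshold. By (H3), no root call of our epoch succeeds.

\begin{lemma}\label{lem:leaf}
Every call at depth $D$ succeeds.
\end{lemma}

\begin{proof}
Let $t$ be the threshold of the call, and let $u$ be a slot. If $s_u(x^i)>t$ for a point $x^i$ of the history, then $s_u(x^i)$ exceeds the surplus of the pivot of that round, so $u$ was exposed there. After $B-1$ exposures the density of $u$ is $MF^{B-1}/n>1$, and $u$ cannot be exposed again. So $s_u(x^i)\le t$ for at least $B$ of the $2B-1$ points in the history. The same inequality then holds at their median.
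\end{proof}

The next lemma is the feedback argument of~\cite{OAI}.

\begin{lemma}\label{lem:feedback}
Suppose that the child in a round with proposal $x$ has threshold $t'$ and succeeds. Then $v_u=1$ for every slot with $s_u(x)\ge t'$.
\end{lemma}

\begin{proof}
We have $s_u(y)\le t'\le s_u(x)$, and so $y_u\ge x_u$. If this inequality is strict, then $v_u=1$ by definition. Otherwise $s_u(y)=t'\ge0$ is the largest surplus at $y$, and (H1) gives $v_u=1$.
\end{proof}

\subsection{The Correct Bettors}

Let $T$ be the set of slots obtained from $k$ independent uniform draws. We use the same set $T$ for the whole epoch. For each call $c$ of depth less than $D$ we make $m$ further independent draws. Each gives the slot $u$ with probability $(\omega_c(u)-M/n)/(DF)$, and gives nothing with the remaining probability. This is possible by~\eqref{eq:density}.

Let $A_c$ consist of $\bot$, the set $T$, the slots drawn for $c$, and the pivots of the rounds that produced the history of $c$. We write $\Delta_c\varphi(u)$ and $\Delta_c\Phi$ for the increases in these potentials during the call $c$. We name the ways in which these choices can go wrong.
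\begin{itemize}
\item The set $T$ is \emph{costly} if $\sum_{u\in T\cup\{\bot\}}\varphi(u)$ increases by more than $k$ during the epoch.
\item A call $c$ is \emph{costly} if $\sum_{u\in A_c}\Delta_c\varphi(u)>m$.
\item A round of $c$ is \emph{missed} if $A_c$ contains no slot of its head.
\item A call of depth less than $D$ is \emph{spoiled} if it is costly, or if more than $r/16$ of its rounds are missed or have a spoiled child. Calls at depth $D$ are never spoiled.
\end{itemize}

Suppose that $T$ is not costly. We apply Lemma~\ref{lem:edit} with $q=8\kappa$ and $A=\{\bot\}$ to the dictionaries at the start and end of the epoch. This gives a senior $e^*$ whose sketch is sound, has node set $T\cup\{\bot\}$, and knows radius $8\kappa$ in the final dictionary. It therefore knows radius $8\kappa$ in every earlier dictionary.

The following lemma shows that an unsuccessful call enriches this senior.

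\begin{lemma}\label{lem:gain}
Suppose that $T$ is not costly. Every call that is not spoiled either succeeds, or returns $\mu(e^*)\ge2^{r/10}$.
\end{lemma}

\begin{proof}
We use induction from depth $D$, where Lemma~\ref{lem:leaf} applies. Let $c$ be a call at smaller depth, with threshold $t$, that is not spoiled and does not succeed.

We apply Lemma~\ref{lem:edit} with $q=1$ to the sketch of $e^*$, the node set $A_c$, and the dictionaries at the start and end of $c$. At most $m+D\le2m$ nodes are new, and $c$ is not costly, so the script has length at most $8m$. We also have $t=s_p(x')$ for some $p\in A_c$ and some point $x'$ that is the origin or lies in the history. The script, $p$, and $x'$ form an extension $\pi^*$.

Give each option of $(e^*,\pi^*)$ its \emph{true} value, which is $s_u(x)$ for a slot and $t$ for the outside option. By Lemma~\ref{lem:faithful}, in every round of $c$, an option of largest value also has largest true value.

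Now consider a round that is not missed and whose child is not spoiled. There are three cases.
\begin{itemize}
\item The child succeeds and the round is light. Any slot of largest value has surplus at least $t=t'$. Lemma~\ref{lem:feedback} shows that the payoff is non-negative, so the factor~\eqref{eq:update} is at least $19/20$.
\item The child succeeds and the round is heavy. The sketch contains a slot of the head, and its surplus is at least $t'>t$. So every option of largest value is a slot with surplus at least $t'$. The payoff is $1$, and the factor is at least $(19/20)(3/2)$.
\item The child does not succeed. By induction $\mu'(e^*)\ge2^{r/10}$, so the factor is again at least $(19/20)(3/2)$.
\end{itemize}
At most $r/16$ rounds fall outside these cases, and each of them has factor at least $(19/20)(1/2)$.

Since $c$ returns a median and does not succeed, more than $r/2$ of its children return a point at which some surplus exceeds $t$. None of these rounds is in the first case. So at least $7r/16$ rounds are in the second or third case, and at the end of the call
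\[
\rho(e^*,\pi^*)\ge(19/20)^r\,(3/2)^{7r/16}\,2^{-r/16}\ge2^{r/9}.
\]
Hence $\mu(e^*)\ge2^{r/9}/|\Pi|\ge2^{r/9-9m\beta}\ge2^{r/10}$.
\end{proof}

\subsection{Progress in an Epoch}

We next show that few calls are spoiled when the potential increases slowly.

\begin{lemma}\label{lem:choice}
If $\Delta<n/64$, then for some outcome of the random choices, $T$ is not costly and at most half of the root calls are spoiled.
\end{lemma}

\begin{proof}
Let $c$ be a call at depth $j<D$. The expected number of draws of a slot $u$, counting those for $T$ and those for $c$, is $C\omega_c(u)$. So a given round of $c$ is missed with probability at most $e^{-C/2}$. Counting the pivots as well, \eqref{eq:density} gives
\[
\Pr[u\in A_c]\le C\frac MnF^j+\sum_{i<j}2\frac MnF^i\le\frac{2kF^j}{n}.
\]
The node $\bot$ always lies in $A_c$, but it has coefficient $n$ in $\Phi$. So Markov's inequality gives
\[
\Pr[c\text{ is costly}]\le\frac{2kF^j}{nm}\,\Delta_c\Phi .
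\]

There are $Er^j$ calls at depth $j$. They occupy disjoint periods of time, so their values $\Delta_c\Phi$ sum to at most $\Delta$. Let $q_j$ be the probability of being spoiled, averaged over these calls. We apply Markov's inequality to the number of rounds that are missed or have a spoiled child. Since $Em\ge k$, this gives
\[
q_j\le\frac{2\Delta}{n}\Big(\frac Fr\Big)^j+16e^{-C/2}+16q_{j+1}.
\]
We have $q_D=0$, $r\ge32F$, and $C=16D$. Therefore
\[
q_0\le\frac{4\Delta}{n}+2\cdot16^De^{-8D}\le\frac1{16}+\frac1{16}=\frac18 .
\]
So the probability that more than half of the root calls are spoiled is at most $1/4$.

Finally, each slot lies in $T$ with probability at most $k/n$. The expected increase in $\sum_{u\in T\cup\{\bot\}}\varphi(u)$ is thus at most $k\Delta/n$, and $T$ is costly with probability less than $1/64$. The two probabilities sum to less than $1$.
\end{proof}

\begin{lemma}\label{lem:epoch}
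Every epoch in which no query is accepted increases $\Phi$ by at least $n/64$.
\end{lemma}

\begin{proof}
Suppose not, and fix the outcome given by Lemma~\ref{lem:choice}. The senior $e^*$ starts with weight at least $2^{-6k\beta}$. Each root call multiplies this weight by $(1+\mu(e^*))/2\ge1/2$. No root call succeeds, so by Lemma~\ref{lem:gain} at least $E/2$ of them multiply it by at least $2^{r/10}/2$. The logarithm of the final weight is therefore at least
\[
-6k\beta+E\Big(\frac r{20}-1\Big)\ge-6k\beta+49Em\beta>0 .
\]
This contradicts Lemma~\ref{lem:wealth}.
\end{proof}

\subsection{The Result}

\paragraph{\bf The number of queries.}
By~\eqref{eq:phimax} and Lemma~\ref{lem:epoch}, the algorithm stops within
\[
128(\Lambda+1)(H+1)\kappa+1=O(\Lambda\kappa^3)
\]
epochs. An epoch makes at most $E(1+r+\dots+r^D)\le2Er^D$ queries, and no more proposals than that. We have $E\le2M/F$ and $r=O(F\beta)$, so~\eqref{eq:MF} gives
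\[
Er^D=O\big(MF^{2B-2}\beta^D\big)=O\big(n^2\beta^D/M\big).
\]
The total number of queries is
\[
O\big(n^{2-\delta}\Lambda\,\kappa^3\beta^D\big)=O\big(n^{2-\delta}\Lambda\log^{3D+3}(n\Lambda)\big).
\]

We must also justify the bound $N=(n\Lambda)^c$ on the dictionary. The parameter $\beta$ grows only linearly with $c$. So this many epochs contain at most $c^D(n\Lambda)^{c_1}$ proposals, where $c_1$ depends only on $\delta$. This is less than $N$ when $c$ is a large enough constant.

\paragraph{\bf The running time.}
A call has at most $2^{6k\beta+9m\beta}=(n\Lambda)^{O(n^\delta\log^2n)}$ juniors, and we list them explicitly. Step 3(a) is a linear program with one additional variable for each junior, and we take an optimal vertex. It remains to check that all numbers are short.

An edit increases the largest guess in a sketch by at most a factor $n$ and an additive term polynomial in $n$ and $R$. So estimates have polynomial length. The multipliers are built from~\eqref{eq:update} and from averages over $\Pi$. Each round or call adds $O(m\beta)$ bits to their common denominator, so the multipliers and weights also have polynomial length.

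At a vertex of the linear program, $x$ is the unique solution of a system of equations of the forms $x_u-x_v=b$ and $x_u=b$. Each connected block of this system is determined by an equation of the second form, or by a cycle that fixes some $2x_i$. So if every right-hand side is a multiple of $2^{-j}$, then every coordinate of $x$ is a multiple of $2^{-j-1}$. The only non-integer data in the system come from the history. By induction on the depth, every proposal and every query lies in $Q\cap2^{-D}\mathbb Z^d$.

We have proved the following theorem.

\begin{theorem}\label{thm:hd}
For every fixed $\delta\in(0,1]$, there is a deterministic algorithm that solves \HD{} with $O(d^{2-\delta}\Lambda\log^{6\lceil1/\delta\rceil+6}(d\Lambda))$ queries, in time $(d\Lambda)^{O(d^\delta\log^2d)}$.
\end{theorem}

Combining Theorem~\ref{thm:hd} with Lemma~\ref{lem:reduce} proves Theorem~\ref{thm:main}. For a contraction with factor $\lambda$, a $(1-\lambda)\eps$-approximate fixed point lies within distance $\eps$ of the fixed point. This gives our result for Shapley games.

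\begin{corollary}
Fix $\delta\in(0,1]$. Consider a Shapley game with $d$ states, rescaled so that its operator is a $\lambda$-contraction of $[0,1]^d$, and let $L'=\lceil\log(1/((1-\lambda)\eps))\rceil$. Its value vector can be approximated to within $\eps$ using $d^{2-\delta}L'\cdot\polylog(dL')$ evaluations of the operator, and $(dL')^{O(d^\delta\log^2d)}$ additional time.
\end{corollary}

\end{document}
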